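\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools,booktabs}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thmalph}{Theorem}
\renewcommand{\thethmalph}{\Alph{thmalph}}
\newtheorem{coroalph}[thmalph]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\sym}[1]{\mathfrak S_{#1}}
\newcommand{\alt}[1]{\mathfrak A_{#1}}
\newcommand{\type}[1]{\mathrm{#1}}
\newcommand{\tw}[1]{{}^2\mathrm{#1}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
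\newcommand{\cV}{\mathcal V}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rk}{rk}

\title[Common height zero characters of principal blocks]{Many common height zero characters in principal blocks for distinct primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fix two distinct primes $p$ and $q$. Let $G$ be a finite group with a composition factor which is alternating of degree $n$, or classical of rank $n$ in characteristic other than $p$ and $q$. We prove that the number of irreducible characters of degree prime to $pq$ common to the principal $p$- and $q$-blocks of $G$ tends to infinity with $n$. The characters can be chosen rational-valued and in the principal blocks for any prescribed finite set of primes. Our bound is exponential in the number of non-zero digits of $n$ in the bases $p$ and $q$, and is optimal up to the constant in the exponent. This strengthens a theorem of Bartelt, who found one non-trivial common character for symmetric and alternating groups and for simple groups of types $\type A$, $\type B$ and $\type C$.
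\end{abstract}

\maketitle

\section*{Introduction}

Let $G$ be a finite group and let $p$ and $q$ be distinct primes. Write $B_p(G)$ for the principal $p$-block of $G$, and $\Irr_{p'}(B_p(G))$ for the set of its characters of height zero, that is, of degree prime to $p$. This article is about the size of
\[
\Omega(G)\coloneqq \Irr_{p'}(B_p(G))\cap\Irr_{q'}(B_q(G)).
\]
Navarro, Rizo and Schaeffer Fry conjectured that $|\Omega(G)|\geq2$ unless $G$ has a nilpotent Hall $\{p,q\}$-subgroup, and they treated the case $2\in\{p,q\}$ \cite[Conjecture A, Theorem D]{NRS}. Bartelt \cite[Theorem A]{Ba} proved that $|\Omega(G)|\geq 2$ if $pq$ divides $|G|$ and $G$ is symmetric, alternating, or simple of type $\type A$, $\tw A$, $\type B$ or $\type C$ in characteristic other than $p$ and $q$.

These results produce one non-trivial character. We show that there are arbitrarily many once the rank is large, and that a single composition factor of large rank is enough. We say that a simple group has \emph{parameter} $n$ if it is $\alt n$ or a classical group of type $\type A_{n-1}$, $\tw A_{n-1}$, $\type B_n$, $\type C_n$ $(n\geq2)$, $\type D_n$ or $\tw D_n$ $(n\geq4)$. Let $\Delta(n)$ be the number of non-zero digits of $n$ in base $p$ plus the number of non-zero digits of $n$ in base $q$. Our main theorem reads as follows.

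\begin{thmalph}\label{thm:A}
Let $\pi$ be a finite set of primes and let $p,q\in\pi$ be distinct. There are constants $c>0$ and $n_0$, depending only on $\pi$, with the following property. Let $G$ be a finite group with a composition factor of parameter $n\geq n_0$ which is
\begin{enumerate}[\rm(a)]
\item alternating, or
\item classical, of any type, in characteristic other than $p$ and $q$.
\end{enumerate}
Then $\bigcap_{\ell\in\pi}\Irr(B_\ell(G))$ contains at least $2^{c\Delta(n)}$ rational-valued characters of degree prime to $pq$.
\end{thmalph}

Senge and Straus \cite{SS} proved that $\Delta(n)\to\infty$, and Stewart \cite{Ste} made this effective by means of linear forms in logarithms. This gives the following.

\begin{coroalph}\label{cor:B}
There is a constant $c'>0$, depending only on $\pi$, such that the number of characters in Theorem~\ref{thm:A} is at least $(\log n)^{c'/\log\log\log n}$ for all large $n$, and at least $n^{c'}$ for all $n$ in a set of density one.

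In particular, for fixed $p$ and $q$, the number $|\Omega(S)|$ is bounded on a family of alternating groups and simple groups of Lie type in characteristic other than $p$ and $q$ if and only if the degrees and ranks in the family are bounded.
\end{coroalph}

On the way we obtain a bound which holds for all $n$. It involves the number $\kappa$ of \emph{cuts} of two digit expansions of $n$, see Definition~\ref{def:cut}.

\begin{thmalph}\label{thm:C}
Let $G$ be $\sym n$, or a simple classical group of parameter $n$ in characteristic other than $p$ and $q$. If $pq$ divides $|G|$, then
\[
|\Omega(G)|\geq\max\{2,2^\kappa\}\qquad\text{and}\qquad 2^\kappa\geq \frac{2^{\Delta(n)/20}}{\max\{p,q\}}.
\]
\end{thmalph}

Theorem~\ref{thm:C} includes the types $\type D_n$ and $\tw D_n$, which are left open in \cite{Ba}. The examples in Section~\ref{sec:small} show that our results are sharp in three respects. First, $|\Omega(\sym n)|=2^\kappa=2^{\Delta(n)-2}$ if $p=2$ and $n$ is a power of $q$, so the appearance of digits cannot be avoided. Secondly, the primes have to be fixed: if they vary, then $|\Omega(G)|$ can stay bounded while the $p$-rank and the $q$-rank of a simple group $G$ both tend to infinity. Thirdly, the restriction on the characteristic is necessary.

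Let us mention some related work. Non-trivial characters of degree prime to $pq$, with no condition on blocks, were found in every non-trivial finite group by Giannelli, Schaeffer Fry and Vallejo \cite{GSV}. Non-trivial characters in two principal blocks of a simple group, with no condition on degrees, are the subject of \cite{BZ,BLP}. Recently, Giannelli, Mart\'inez and Vallejo \cite{GMV} combined conditions on degree, block and field of values when $2\in\{p,q\}$, and for all pairs of primes in alternating groups. These are again existence results for a single character.

The proof has two parts. In Section~\ref{sec:1} we build partitions and symbols by adding hooks along the two expansions of $n$ simultaneously. At each cut we can continue in two ways, ``up'' or ``down''. A single down step at the last or the first cut essentially gives the almost hook partitions and symbols of \cite{GSV}, respectively \cite{NRS,Ba}, and the idea of splitting the expansions comes from these papers. The new point is that the step can be iterated. In Section~\ref{sec:2} we pass to arbitrary groups. The obstacle, pointed out in \cite{NRS}, is that an extension of a character which lies in the principal $p$-block need not lie in the principal $q$-block. We show that, under a congruence condition on the label, one explicit extension works for all primes in $\pi$ at once.

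\section{Symmetric groups and simple classical groups}\label{sec:1}

In this part $G$ is a group as in Theorem~\ref{thm:C}, and $pq$ divides $|G|$. A classical group is defined over $\F_Q$, and we put $\varepsilon=1$ for linear and $\varepsilon=-1$ for unitary groups. After three preparatory sections we prove Theorem~\ref{thm:C} in Section~\ref{sec:proofC}. The refinement needed for Theorem~\ref{thm:A} follows in Section~\ref{sec:congruence}.

\subsection{Background}
We recall the combinatorics of partitions and symbols in a form which covers both, see \cite{JK} and \cite[Chapter 4]{GM}. Table~\ref{tab:data} attaches to $G$ an abelian group $\Gamma$, a function $\Psi$ on $\Gamma$, and an element $g\in\Gamma$ depending on $p$. In its last line, $d=\ord_p(Q^2)$, and $\eta$ is defined by $Q^d\equiv(-1)^\eta$ modulo $p$, or modulo $4$ if $p=2$. The \emph{height} $h\colon\Gamma\to\Z$ is the first coordinate. In all cases we put $d\coloneqq h(g)$, so that $1\leq d\leq p$.

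\begin{table}[ht]
\begin{tabular}{llll}
\toprule
$G$&$\Gamma$&$\Psi(z)$&$g$\\
\midrule
$\sym n$&$\Z$&$z$&$p$\\
$\type A_{n-1}$, $\tw A_{n-1}$&$\Z$&$(\varepsilon Q)^z-1$&$\ord_p(\varepsilon Q)$\\
$\type B_n$, $\type C_n$, $\type D_n$, $\tw D_n$&$\Z\times\Z/2\Z$&$Q^k-(-1)^\rho$ for $z=(k,\rho)$&$(d,\eta)$\\
\bottomrule
\end{tabular}
\medskip
\caption{Data attached to $G$ and $p$.}\label{tab:data}
\end{table}

A \emph{configuration} is a subset $X\subseteq\Gamma$ which contains all elements of sufficiently small height and no element of sufficiently large height. Its elements are \emph{beads}, and the other elements of $\Gamma$ are \emph{gaps}. For a partition $\lambda$ put $\mathcal B_t(\lambda)\coloneqq\{\lambda_i-i+t\mid i\geq1\}$.

If $\Gamma=\Z$, we identify $\lambda$ with $\mathcal B_1(\lambda)$ and call $|\lambda|$ its rank. If $\Gamma=\Z\times\Z/2\Z$, a configuration has two rows. Deleting a common infinite initial segment and shifting turns it into a Lusztig symbol, whose rank we denote by $\rk X$. Interchanging the rows does not change the symbol. For a pair of partitions we write
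\[
[\alpha,\beta]\coloneqq(\mathcal B_t(\alpha)\times\{0\})\cup(\mathcal B_0(\beta)\times\{1\}),
\]
where $t=1,1,0,2$ in types $\type B_n,\type C_n,\type D_n,\tw D_n$, respectively.

The irreducible characters of $\sym n$, and the unipotent characters in types $\type A_{n-1}$ and $\tw A_{n-1}$, are labelled by the partitions of $n$. In the other types, the unipotent characters are labelled by the symbols of rank $n$ whose defect is odd ($\type B_n$, $\type C_n$), is $0$ modulo $4$ ($\type D_n$), or is $2$ modulo $4$ ($\tw D_n$). We will only use labels with distinct rows, and we write $\chi^X$ for the character labelled by $X$. The label $X_0$ of the trivial character is $(n)$ or $[(m),\emptyset]$, where $m=n-1$ in type $\tw D_n$ and $m=n$ otherwise. Let $z_0$ be its highest bead.

Moving a bead $x$ to a gap $x+z$ changes the rank by $h(z)$. It changes the signed defect by $\pm2$ if the bead changes row. Hence a configuration obtained from $X_0$ by moves whose displacements add up to zero is again a label for $G$. Since ranks are non-negative, we also have
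\begin{equation}\label{eq:rank}
h(x)-h(y)\leq\rk X\qquad\text{for every bead $x$ and every gap $y$ of $X$.}
\end{equation}

A \emph{hook} of $X$ is a pair of a bead $x$ and a gap $y$ with $h(x)>h(y)$, and its \emph{shape} is $x-y$. Thus the usual cohooks count as hooks. The hook formulas \cite[2.3.21]{JK}, \cite[Propositions 4.3.1, 4.3.5, 4.4.17]{GM} say that, up to a sign and a power of $Q$,
\begin{equation}\label{eq:degree}
\chi^X(1)=\frac{\prod_{z}\Psi(z)}{2^{\iota(X)}\prod_{z'}\Psi(z')}.
\end{equation}
Here $z$ and $z'$ run over the shapes of the hooks of $X_0$ and of $X$, respectively. We have $\iota(X)=0$ if $\Gamma=\Z$. Otherwise $\iota(X)=\lfloor(\sigma(X)-1)/2\rfloor$, where $\sigma(X)$ is the number of heights carrying exactly one bead. Note that $\iota(X_0)=0$. All hooks of $X_0$ have bead $z_0$. Their shapes are the elements of $\Gamma$ of heights $1,\dots,n$, except that $(n,1)$ is missing in type $\type D_n$ and $(n,0)$ in type $\tw D_n$.

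Let $z\in\Gamma$ have positive height. The cosets of $\Z z$ are the runners of an abacus. Sliding all beads down their runners gives the \emph{$z$-core} of $X$. The number of elementary moves needed is the \emph{$z$-weight}; it equals the number of hooks with shape in $\Z z$. Moving a bead by $kz$ raises the $z$-weight by $k$. We will use the following fact:
\begin{equation}\label{eq:block}
\text{if $X$ and $X_0$ have the same $g$-core, then $\chi^X\in\Irr(B_p(G))$.}
\end{equation}
For $\sym n$ this is \cite[6.1.21]{JK}. For classical groups it is due to Fong--Srinivasan \cite{FS82,FS89} and Cabanes--Enguehard \cite{CE93,CE94}; see \cite[Sections 2.1, 2.4, 2.5]{Ba} for the passage to simple groups. For odd $Q$, all unipotent characters lie in $B_2(G)$ \cite[Theorem 13]{CE93}.

\subsection{Good configurations}
Let $w\geq1$ be the $g$-weight of $X_0$. By the description of the hooks of $X_0$, the elements $z_0-g,\dots,z_0-wg$ are gaps, and $s\coloneqq n-wd$ satisfies $0\leq s\leq d$. The case $s=d$ occurs only in types $\type D_n$ and $\tw D_n$.

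\begin{notation}
Write $w=\sum_{i=1}^{\delta}c_ip^{k_i}$ with $1\leq c_i<p$ and $0\leq k_1<\dots<k_\delta$, and put
\[
\boxed{U_i\coloneqq c_ip^{k_i}g,\qquad u_i\coloneqq h(U_i),\qquad b_i\coloneqq s+u_1+\dots+u_i.}
\]
For the prime $q$ we write $\delta',V_j,v_j,a_j$ in place of $\delta,U_i,u_i,b_i$.
\end{notation}

Thus $b_0=s$ and $b_\delta=a_{\delta'}=n$. From $b_{i-1}\leq s+d(p^{k_i}-1)$ we get
\begin{equation}\label{eq:growth}
c_ib_{i-1}\leq u_i,\qquad\text{and hence}\qquad 2b_{i-1}\leq b_i\leq2u_i.
\end{equation}
These inequalities are strict if $s<d$, and their analogues hold for $q$.

\begin{definition}
A configuration $X$ is \emph{$p$-good of level $i$} if there is a sequence $X^{(0)},\dots,X^{(i)}=X$ in which $X^{(0)}$ is the $g$-core of $X_0$, and each $X^{(l)}$ arises from $X^{(l-1)}$ by moving one bead by $U_l$. Then $X$ has rank $b_i$.
\end{definition}

The next lemma is a version of Macdonald's criterion \cite{Mac} for $p'$-degree.

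\begin{lemma}\label{lem:good}
Let $X$ be $p$-good of level $\delta$.
\begin{enumerate}[\rm(i)]
\item For $1\leq i\leq\delta$, the configuration $X^{(i-1)}$ is the $p^{k_i}g$-core of $X$. If $X$ has two rows, they are distinct.
\item We have $\chi^X\in\Irr_{p'}(B_p(G))$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The configuration $X$ has $g$-core $X^{(0)}$ and $g$-weight $w$. A move by $-p^kg$ lowers the $g$-weight by $p^k$, so the $p^kg$-weight of $X$ is at most $\lfloor w/p^k\rfloor$. The moves by those $U_i$ with $k_i\geq k$ come last, and together they raise the $p^kg$-weight by $\lfloor w/p^k\rfloor$. So this is the $p^kg$-weight of $X$, and the configuration before these moves is the $p^kg$-core. If the rows of $X$ were equal, so would be those of its core $X^{(\delta-1)}$. This is impossible, as the two differ by moving one bead to a new height.

(ii) By \eqref{eq:block} we only have to consider the degree. The computation in (i) also applies to $X_0$. Hence, for each $k$, the configurations $X$ and $X_0$ have equally many hooks of shape $lg$ with $l_p=p^k$. The $p$-part of $\Psi(lg)$ depends only on the $p$-part $l_p$ of $l$, so the $p$-parts of these factors cancel in \eqref{eq:degree}. All other factors are prime to $p$, unless $p=2$ and $X$ has two rows.

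In this last case there are two runners for $g$, each with one element of every height. Let $N(X)$ be the number of hooks whose bead and gap lie on different runners. Each of them has $\Psi\equiv2\bmod4$. The number $N(X)+\sigma(X)/2$ counts the pairs of a bead and a gap on different runners, with weight $1$ if the bead is higher and weight $\frac12$ if the heights agree. Suppose that a bead moves along its runner from height $k$ to $k+1$. Then each of the two positions of heights $k$ and $k+1$ on the other runner contributes an increase of $\frac12$, whether it is a bead or a gap, and nothing else changes. So $N+\sigma/2$ depends only on the $g$-core and the $g$-weight. Moves preserve the parity of $\sigma$, and therefore $N(X)+\iota(X)=N(X_0)$. Thus $\chi^X(1)$ is odd.
\end{proof}

\subsection{Cuts of two expansions}

\begin{definition}\label{def:cut}
A pair $(i,j)$ with $0\leq i<\delta$ and $0\leq j<\delta'$ is a \emph{cut} if
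\[
\boxed{u_{i+1}>\max\{a_j,1\}\quad\text{and}\quad v_{j+1}>\max\{b_i,1\}.}
\]
We denote the number of cuts by $\kappa$.
\end{definition}

\begin{lemma}\label{lem:cuts}
\begin{enumerate}[\rm(i)]
\item The cuts are totally ordered by the componentwise order.
\item We have $\kappa\geq\Delta(n)/20-\log_2\max\{p,q\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Two cuts $(i,j)$ and $(i',j')$ with $i<i'$ and $j>j'$ would give
$u_{i+1}>a_j\geq v_{j'+1}>b_{i'}\geq u_{i+1}$.

(ii) We may assume that \fbox{$p<q$}. Call $j$ \emph{idle} if $1\leq j<\delta'$ and $j$ is not the second coordinate of a cut. Let $j$ be idle, and let $i$ be the number of terms $u_l\leq a_j$. Note that $q$ divides $v_{j+1}$. Either $i=\delta$, or the first inequality in Definition~\ref{def:cut} holds and the second one fails. In both cases $v_{j+1}\leq b_i$. Since $b_0\leq p<q$, we have $i\geq1$, and so $v_{j+1}\leq2u_i$ by \eqref{eq:growth}. As $q$ does not divide $2u_i=2c_idp^{k_i}$, we obtain
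\begin{equation}\label{eq:idle}
v_{j+1}/2<u_i\leq a_j.
\end{equation}
By \eqref{eq:growth} for $q$, the digit belonging to $v_{j+1}$ is therefore $1$.

Suppose that $j$, $j+1$ and $j+2$ are all idle, and put $v\coloneqq v_{j+1}$. Then $v_{j+2}/v$ is a power of $q$, and $v<v_{j+2}<2a_{j+1}\leq4v$. Hence $q=3$ and $v_{j+2}=3v$, and in the same way $v_{j+3}=9v$. It follows that $p=2$, so every $u_l$ is a power of $2$. Now $a_{j+1}\leq2v$ and $a_{j+2}\leq5v$. By \eqref{eq:idle}, each of the intervals $[3v/2,2v]$ and $[9v/2,5v]$ contains a power of $2$. The quotient of these powers lies in $[9/4,10/3]$, which is absurd. We conclude that $\kappa\geq\lfloor(\delta'-1)/3\rfloor$, that is, $\delta'\leq3\kappa+3$.

Next, suppose that $1\leq i<\delta$ is not the first coordinate of a cut, and let $j$ be the number of terms $v_l\leq b_i$. As before, $u_{i+1}\leq a_j$. If $j=0$, then $2^i\leq u_{i+1}\leq a_0\leq q$. If $j\geq1$, then $v_j\leq b_i\leq u_{i+1}\leq a_j\leq2v_j$. By \eqref{eq:growth}, at most two of the $b_i$ lie in a given interval $[v_j,2v_j]$. Hence $\delta-1\leq\kappa+2\delta'+\log_2q$, and
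\[
\delta+\delta'\leq10\kappa+10+\log_2q.
\]
Finally, the number of non-zero digits in a given base is subadditive. In base $p$ it is at most $1$ for $s$ and at most $2$ for each $u_i$, and similarly in base $q$. Thus
\[
\Delta(n)\leq2(\delta+\delta')+2\leq20\kappa+22+2\log_2q\leq20(\kappa+\log_2q).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:C}}\label{sec:proofC}
We grow a $p$-good and a $q$-good configuration side by side, so that they always differ in at most one bead. Put
\[
D_{i,j}\coloneqq\sum_{l>j}V_l-\sum_{l>i}U_l\in\Gamma,\qquad\text{so that}\qquad h(D_{i,j})=b_i-a_j.
\]

\begin{definition}
A \emph{state} at $(i,j)$ is a pair $(X,Y)$, with $X$ $p$-good of level $i$ and $Y$ $q$-good of level $j$, whose indicator functions satisfy
\[
1_X-1_Y=1_{\{x\}}-1_{\{y\}}\quad\text{for some $x,y\in\Gamma$ with $x-y=D_{i,j}$.}
\]
The \emph{trivial state} is obtained from $(X_0,X_0)$ by lowering $z_0$ by $\sum_{l>i}U_l$ in the first entry and by $\sum_{l>j}V_l$ in the second.
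\end{definition}

A state at $(\delta,\delta')$ has $X=Y$, and then $\chi^X\in\Omega(G)$ by Lemma~\ref{lem:good}.

Let $(X,Y)$ be a state at a cut $(i,j)$, and let $(i',j')$ be a later cut or $(\delta,\delta')$. Put $T\coloneqq U_{i+1}+\dots+U_{i'}$ and $R\coloneqq V_{j+1}+\dots+V_{j'}$. We define two steps, where a move by $0$ changes nothing.
\begin{center}
\begin{tabular}{lll}
\toprule
Step&Move in $X$&Move in $Y$\\
\midrule
up&from $x$ to $x+T$&from $y$ to $y+R$\\
down&from $y-T$ to $y$&from $x-R$ to $x$\\
\bottomrule
\end{tabular}
\end{center}
If $D_{i,j}\neq0$, then $x\in X\setminus Y$ and $y\in Y\setminus X$ are determined by the state. If $D_{i,j}=0$, then $X=Y$. In this case we choose $x=y$ to be a bead of maximal height for the up step, and a gap of minimal height for the down step.

The \emph{profile} of a configuration is the function which counts its beads of each height.

\begin{lemma}\label{lem:step}
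Both steps are possible and lead to states at $(i',j')$. These two states have different profiles in at least one of their entries.
\end{lemma}

\begin{proof}
Let $T'=U_{i+1}+\dots+U_l$ with $i<l\leq i'$. We claim that $x+T'$ is a gap of $X$ in the up step, and that $y-T'$ is a bead of $X$ in the down step. If $D_{i,j}=0$, this follows from the extremal choices. Otherwise $x$ is a bead and $y$ is a gap of $X$. If the claim failed, then \eqref{eq:rank}, applied to $(x+T',y)$ or to $(x,y-T')$, would give $b_i-a_j+h(T')\leq b_i$. But $h(T')\geq u_{i+1}>a_j$.

So the move in $X$ can be carried out in stages. In the up step a bead travels upwards by $U_{i+1},\dots,U_{i'}$ in turn. In the down step a gap travels downwards by these amounts, and at each stage one bead moves by the corresponding $U_l$. In both cases the result is $p$-good of level $i'$. By symmetry, the second entry becomes $q$-good of level $j'$. The new difference of indicator functions is
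\begin{equation}\label{eq:new}
1_{\{x+T\}}-1_{\{y+R\}}\quad\text{(up)},\qquad 1_{\{x-R\}}-1_{\{y-T\}}\quad\text{(down)}.
\end{equation}
Since $D_{i',j'}=D_{i,j}+T-R$, we obtain states.

For the last assertion we may assume that $T\neq0$. Let $x$ be the bead used in the up step and $y$ the gap used in the down step. The new first entries have the same profile only if $h(y)-h(x)=h(T)$. However, $h(y)-h(x)$ equals $a_j-b_i$ if $D_{i,j}\neq0$, and is at most $1$ if $D_{i,j}=0$, whereas $h(T)>\max\{a_j,1\}$.
\end{proof}

\begin{proposition}\label{prop:count}
Choose $K\geq1$ cuts. Start from the trivial state at the first of them, and pass through the others to $(\delta,\delta')$ by up and down steps. The $2^K$ sequences of steps give $2^K$ distinct characters in $\Omega(G)$.
\end{proposition}

\begin{proof}
Suppose that two sequences give the same character. Then their final configurations are equal, possibly after interchanging the rows. By Lemma~\ref{lem:good}(i), the entries of the intermediate states are cores of the final configuration. Interchanging rows commutes with taking cores and preserves profiles. So the two sequences have the same profiles at every stage. This contradicts Lemma~\ref{lem:step} at the first step where they differ.
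\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
By Proposition~\ref{prop:count} and Lemma~\ref{lem:cuts}, it remains to show that $|\Omega(G)|\geq2$. By \eqref{eq:growth} we have $u_\delta,v_{\delta'}\geq n/2$, with strict inequalities outside types $\type D_n$ and $\tw D_n$. In particular $u_\delta,v_{\delta'}\geq2$. So $(\delta-1,\delta'-1)$ is a cut, and we are done, unless $u_\delta=v_{\delta'}=k$ with $n=2k$.

In that case $s=d$, so $2U_\delta=(n,0)$ is not the shape of a hook of $X_0$, and $G$ has type $\tw D_n$. Consider $X=[(k-1),(1^k)]$, whose rows are
\[
\{k\}\cup\Z_{\leq0}\qquad\text{and}\qquad\Z_{\leq0}\setminus\{-k\}.
\]
Moving the bead $(0,1)$ to $(-k,1)$ gives $X_0$ with $z_0$ lowered by $(k,0)$. Moving the bead $(0,0)$ to $(-k,1)$ and interchanging the rows gives $X_0$ with $z_0$ lowered by $(k,1)$. Hence $X$, with its rows in a suitable order, is $p$-good of level $\delta$, and the same holds for $q$. By Lemma~\ref{lem:good}, the non-trivial character $\chi^X$ lies in $\Omega(G)$.
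\end{proof}

\subsection{A congruence condition}\label{sec:congruence}
Let $M$ be a positive even integer. Then $M\Gamma$ is generated by $M$ or by $(M,0)$, and we call the corresponding core the $M$-core. It is formed in each row separately.

\begin{proposition}\label{prop:congruence}
There are at least $2^{(\kappa-1)/(8M^2)-1}$ characters $\chi^X\in\Omega(G)$ such that $X$ has the same $M$-core as $X_0$ and, if $X$ is a partition, is not self-conjugate.
\end{proposition}

\begin{proof}
We may assume that $\kappa\geq2$. Discard the first cut, so that $\max\{b_i,a_j\}\geq2$ at all remaining cuts $(i,j)$. Colour $(i,j)$ by the classes of $U_1+\dots+U_i$ and $V_1+\dots+V_j$ in $\Gamma/M\Gamma$, and by whether or not $D_{i,j}=0$. There are at most $8M^2$ colours, so we find $K\geq(\kappa-1)/(8M^2)$ cuts of one colour. Apply Proposition~\ref{prop:count} to them, and keep the $2^{K-1}$ sequences whose last step is up. In all other steps we have $T,R\in M\Gamma$, so these steps preserve $M$-cores.

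We claim that the class modulo $M\Gamma$ of the bead $x$ moved in the last step does not depend on the sequence. If $D_{i,j}\neq0$ at the chosen cuts, this follows from \eqref{eq:new}. Otherwise $b_i=a_j\geq2$ at the first chosen cut. There the trivial state has a unique highest bead and a gap of smaller height. Both properties persist: an up step raises the highest bead by $T$, and a down step leaves it in place. This proves the claim.

Consequently, the last step always transfers one bead between the same two runners of the $M$-abacus, and all final configurations have the same $M$-core. The sequence consisting of up steps only ends in $X_0$. Finally, if $X$ is a partition, then $(b_i)$ and $(a_j)$ are cores of $X$, where $(i,j)$ is the first chosen cut. One of these is not self-conjugate, so neither is $X$.
\end{proof}

\subsection{Examples of small intersections}\label{sec:small}
For a non-defining prime $\ell$, the characters in the principal $\ell$-block of a group of Lie type lie in Lusztig series labelled by $\ell$-elements \cite[Theorem 9.12]{CE}. So $\Omega(G)$ consists of unipotent characters if $p$ and $q$ are both non-defining.

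\begin{example}[The bound is attained]
Let $p=2$ and $n=q^k$. The characters of $\sym n$ of degree prime to $q$ are those of the hook partitions, of degrees $\binom{n-1}{l}$, and they lie in $B_q(\sym n)$. All characters of odd degree lie in $B_2(\sym n)$. The number $n-1$ has $\delta=\Delta(n)-2$ non-zero binary digits, so $|\Omega(\sym n)|=2^\delta$ by Lucas' theorem. The cuts are $(0,0),\dots,(\delta-1,0)$. Hence $|\Omega(\sym n)|=2^\kappa=2^{\Delta(n)-2}$.
\end{example}

\begin{example}[Varying primes]
By \cite{Po} there are infinitely many pairs of primes with $246<p<q\leq p+246$. Take a prime $Q\equiv1\bmod pq$ and $G=\operatorname{PSL}_q(Q)$. Its $p$-rank and its $q$-rank are at least $q-2$. All unipotent characters lie in both principal blocks. By \eqref{eq:degree}, their degrees have the same $p$- and $q$-parts as the corresponding degrees of $\sym q$. So $|\Omega(G)|$ is the number of $l$ for which $\binom{q-1}{l}$ is prime to $p$. This number is $2(q-p)\leq492$.
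\end{example}

\begin{example}[Defining characteristic]
Let $\{p,q\}=\{2,3\}$ and $G=\operatorname{GL}_n(2)$ with $n=2\cdot3^k$, $k\geq1$. A character in $\Omega(G)$ lies in the Lusztig series of an element $t$ in the centre of a Sylow $3$-subgroup. This centre has order $3$, and its two non-trivial elements are conjugate, with centralizer $\operatorname{GL}_{n/2}(4)$. As the degree is odd, the associated unipotent character of $C_G(t)$ is trivial. Hence $|\Omega(G)|\leq2$ for all $k$.
\end{example}

\section{Automorphism groups and arbitrary finite groups}\label{sec:2}

In this part we extend the characters of Proposition~\ref{prop:congruence}, keeping control of the blocks for all primes in $\pi$.

\subsection{Strongly principal characters}
Let $N\trianglelefteq H$, and let $\chi$ be a rational-valued character of $H$ with irreducible restriction to $N$. For $x\in H$, the $N$-orbit $x^N$ is a conjugacy class of $N\langle x\rangle$. Therefore
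\[
\omega_\chi(x)\coloneqq|x^N|\,\chi(x)/\chi(1)
\]
is an integer.

\begin{definition}
We call $\chi$ \emph{strongly $\ell$-principal} (over $N$) if $\omega_\chi(x)\equiv|x^N|\bmod\ell$ for all $x\in H$.
\end{definition}

By the description of blocks through central characters, this holds if the restriction of $\chi$ to $N\langle x\rangle$ lies in $B_\ell(N\langle x\rangle)$ for every $x$. Conversely, it implies that $\chi|_L\in\Irr(B_\ell(L))$ whenever $N\leq L\leq H$, because each class of $L$ is a union of $N$-orbits. We combine this with the usual tensor induction.

\begin{lemma}\label{lem:wreath}
Let $S$ be a non-abelian composition factor of a finite group $G$. Suppose that $k$ irreducible characters of $S$ of degree prime to $pq$ have rational-valued extensions to $\Aut(S)$ which are strongly $\ell$-principal for all $\ell\in\pi$. Then $\bigcap_{\ell\in\pi}\Irr(B_\ell(G))$ contains at least $k$ rational-valued characters of degree prime to $pq$.
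\end{lemma}

\begin{proof}
Choose a chief factor of $G$ isomorphic to $N=S^t$. Inflation preserves membership of principal blocks, so we may factor out the centralizer of this chief factor. Then $N\leq G\leq H\coloneqq\Aut(S)\wr\sym t$.

Let $\tilde\theta$ be one of the given extensions, say of $\theta$. Let $\chi$ be the character of $H$ on the $t$th tensor power of a module affording $\tilde\theta$. It extends $\theta\times\dots\times\theta$. If $x\in H$ has cycles of lengths $t_1,t_2,\dots$ with cycle products $x_1,x_2,\ldots\in\Aut(S)$, then $\chi(x)=\prod_i\tilde\theta(x_i)$ and $C_N(x)\cong\prod_iC_S(x_i)$. So $\chi$ is rational-valued, and
\[
\omega_\chi(x)=\prod_i\Big(\frac{|S|}{\theta(1)}\Big)^{t_i-1}\omega_{\tilde\theta}(x_i),\qquad
|x^N|=\prod_i|S|^{t_i-1}|x_i^S|.
\]
Let $\ell\in\pi$. Since $\theta$ lies in $B_\ell(S)$, it is trivial or has positive defect. In both cases $|S|/\theta(1)\equiv|S|\bmod\ell$. Hence $\chi$ is strongly $\ell$-principal, and $\chi|_G$ has the required properties. Different $\theta$ give different restrictions to $N$.
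\end{proof}

\begin{notation}
From now on $S$ is an alternating or classical group as in Theorem~\ref{thm:A}, of parameter $n\geq7$ and of order divisible by $pq$. We put $A\coloneqq\Aut(S)$ and
\[
\boxed{M_0\coloneqq2\prod_{\ell\in\pi}\ell(\ell-1),\qquad M\coloneqq2M_0.}
\]
We call $\theta\in\Irr(S)$ \emph{admissible} if it is one of the characters $\chi^X$ in Proposition~\ref{prop:congruence} other than the Steinberg character or, for $S=\alt n$, the restriction of such a character of $\sym n$.
\end{notation}

The goal of this part is the following.

\begin{proposition}\label{prop:extend}
Every admissible character $\theta$ has a rational-valued extension $\tilde\theta$ to $A$ which is strongly $\ell$-principal for all $\ell\in\pi$.
\end{proposition}

For $S=\alt n$ we take $\tilde\theta=\chi^X$. Since $\ell$ divides $M$, it lies in $B_\ell(\sym n)$, and its restriction lies in $B_\ell(\alt n)$. So let $S$ be classical. Two kinds of primes cause no difficulty.

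\begin{lemma}\label{lem:easy}
If $\ell=2$ or $\ell\mid Q$, then every rational-valued extension $\tilde\theta$ of an admissible character is strongly $\ell$-principal.
\end{lemma}

\begin{proof}
Let $L=S\langle x\rangle$ with $x\in A$. Suppose first that $\ell\mid Q$. Then $\theta\in\Irr(B_\ell(S))$, as $\theta$ is not the Steinberg character \cite[Theorem 6.18]{CE}. Let $P$ be a Sylow $\ell$-subgroup of $S$. A block of $L$ covering $B_\ell(S)$ has a defect group containing $P$. The number of blocks with a given defect group is at most the number of $\ell$-regular classes with this defect group \cite[Chapter 4]{Na}. Since $C_A(P)$ is an $\ell$-group \cite[Corollary 3.1.4]{GLS}, only the identity class can occur. So $B_\ell(L)$ is the only block covering $B_\ell(S)$, and it contains $\tilde\theta|_L$.

Now let $\ell=2$ and $Q$ be odd, so that again $\theta\in\Irr(B_2(S))$. Let $L_1/S$ be the Hall $2'$-subgroup of $L/S$, and put $\psi\coloneqq\tilde\theta|_{L_1}$. The block $B_2(L_1)$ contains $\mu\psi$ for some $\mu\in\Irr(L_1/S)$, and hence also its complex conjugate $\mu^{-1}\psi$. So multiplication by $\mu^2$ stabilizes this block. As $\mu$ has odd order, multiplication by $\mu$ does too, and $\psi\in\Irr(B_2(L_1))$. Finally, $B_2(L)$ is the only block covering $B_2(L_1)$ \cite[Corollary 9.6]{Na}.
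\end{proof}

It remains to construct a rational-valued $\tilde\theta$, independently of $\ell$, and to check the congruences when \fbox{$\ell\in\pi$ is odd and $\ell\nmid Q$}. We assume this from now on.

\subsection{Background on Hecke algebras}
Extensions of unipotent characters are studied in general in \cite{Mal}. We use the familiar ones which come from the permutation module on complete flags. Its endomorphism ring $\cH$ is an Iwahori--Hecke algebra over $\Z$, see \cite{GP}. It will have type $\type A_{n-1}$ with parameter $\xi$, or type $\type B_m$ with parameters $\tau$ and $\xi$, where both are powers of $Q$. Thus $(T_i-\xi)(T_i+1)=0$ for $i\geq1$, and $(T_0-\tau)(T_0+1)=0$ in type $\type B_m$.

The algebra $\Q\cH$ is split semisimple. Its simple modules are the Specht modules $E^\lambda$, labelled by partitions or bipartitions, and they are defined over $\Z[1/Q]$. The constant functions on flags correspond to $(n)$ or $((m),\emptyset)$. An element $C\in Z(\cH)$ acts on $E^\lambda$ by an integer $\omega^\lambda(C)$.

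Attach to the components of $\lambda$ the parameters $t=\tau$ and $t=-1$, or $t=1$ in type $\type A$. The \emph{residue} modulo $\ell$ of a box of content $j-i$ is $t\xi^{j-i}$ if $\xi\not\equiv1$. If $\xi\equiv1$, it is the pair $(j-i,t)$, except in type $\type B_m$ with $\tau\equiv-1$, where all boxes have the same residue. By Lyle--Mathas \cite[Theorem 2.11]{LM}, Specht modules over $\F_\ell$ with the same multiset of residues lie in the same block. Hence
\begin{equation}\label{eq:LM}
\omega^\lambda(C)\equiv\omega^\mu(C)\bmod\ell\qquad\text{if $\lambda$ and $\mu$ have the same residues.}
\end{equation}
Recall also that two partitions of the same size with the same $M_0$-core have the same multiset of contents modulo $M_0$, and likewise for $M$ \cite[2.7.41]{JK}. Both $\ell$ and $\ord_\ell(\xi)$ divide $M_0$. For $x\in A$, let $C_x$ denote the sum of the elements of $x^S$.

\subsection{Proof of Proposition~\ref{prop:extend} for linear groups}
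Let $S=\operatorname{PSL}_n(Q)$ and $\theta=\chi^\lambda$, where $\lambda$ has the same $M$-core as $(n)$. The group $A$ acts on the set $\cF$ of complete flags, and $\cH=\End_S(\Z\cF)$ has parameter $\xi=Q$. Let $w_0$ be the longest element of $\sym n$, of length $\nu=\binom n2$. The subgroup $A_0=\operatorname{P\Gamma L}_n(Q)$ of index $2$ commutes with $\cH$. An element of $A\setminus A_0$ conjugates $T_w$ to $T_{w_0ww_0}$, as does $T_{w_0}$. In particular, $T_{w_0}$ commutes with $A$.

The central element $T_{w_0}^2$ acts on $E^\lambda$ by $Q^{\nu+\operatorname{ct}(\lambda)}$, where $\operatorname{ct}(\lambda)$ is the sum of the contents \cite[Theorem 9.2.2]{GP}. Since $\operatorname{ct}(\lambda)\equiv\operatorname{ct}((n))=\nu\bmod M$, the exponent equals $2a$ for an integer $a\equiv\nu\bmod M_0$. So $J\coloneqq Q^{-a}T_{w_0}$ satisfies $J^2=1$ on the $\lambda$-isotypic component of $\Q\cF$. Let $x\in A$ act on this component as $x$ if $x\in A_0$, and as $xJ$ otherwise. This is a representation of $A$ which commutes with $\cH$. Thus $\Hom_{\Q\cH}(E^\lambda,\Q\cF)$ becomes a $\Q A$-module, and its character $\tilde\theta$ extends $\theta$.

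The operator $C_x$ on $\Z\cF$ commutes with $S$, so it lies in $\cH$. If $x\in A_0$, it is central, and \eqref{eq:LM} for $\lambda$ and $(n)$ reads $\omega_{\tilde\theta}(x)\equiv|x^S|\bmod\ell$. If $x\notin A_0$, then $C_xT_{w_0}$ is central, and \eqref{eq:LM} reads
\[
Q^a\omega_{\tilde\theta}(x)\equiv Q^\nu|x^S|\bmod\ell.
\]
Since $Q^a\equiv Q^\nu\not\equiv0\bmod\ell$, we are done.\qed

\subsection{Proof of Proposition~\ref{prop:extend} for the other classical groups}
Let $S$ be unitary, symplectic or orthogonal, where we regard type $\type B_n$ as type $\type C_n$ if $Q$ is even. Let $\cV$ be the natural module, $m$ its Witt index, and $\xi$ the order of its field of scalars. So $\xi=Q^2$ in the unitary case and $\xi=Q$ otherwise. Put $\tau=Q,Q,1,Q^2$ in types $\type B_n,\type C_n,\type D_n,\tw D_n$, respectively. For unitary groups put $\tau=Q$ if $n$ is even and $\tau=Q^3$ if $n$ is odd. As $n\geq7$, the group $A$ is induced by semilinear similarities of $\cV$ \cite[Theorem 2.1.4]{KL}.

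Let $\cF$ be the set of complete flags of totally singular subspaces, and $\cL$ the set of maximal totally singular subspaces. In type $\type D_n$ let $\gamma\in A$ be an involution, induced by an isometry, which interchanges the two $S$-orbits on $\cL$. In the other types let $\gamma=1$. Then $\cH=\End_{S\langle\gamma\rangle}(\Z\cF)$ has type $\type B_m$ with parameters $\tau$ and $\xi$. Each generator sends a flag to the sum of the flags which differ from it exactly in the member of one given dimension. So $\cH$ commutes with $A$.

\subsubsection*{The extension}
An admissible character $\theta=\chi^X$ lies in the principal series, and corresponds to a bipartition $(\alpha,\beta)$ of $m$, see \cite[Sections 4.3, 4.4]{GM}. For symbols we have $X=[\alpha,\beta]$, with $\alpha\neq\beta$ in type $\type D_n$ by Lemma~\ref{lem:good}(i). For unitary groups $X$ has the same $2$-core as $(n)$, and $(\alpha,\beta)$ is its $2$-quotient, ordered so that $(n)$ corresponds to $((m),\emptyset)$. In all cases, $\alpha$ has the same $M_0$-core as $(m)$, and $\beta$ has empty $M_0$-core. In particular
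\[
\boxed{k\coloneqq|\beta|\equiv0\bmod M_0.}
\]
Let $\tilde\theta$ be the character of the $\Q A$-module $\Hom_{\Q\cH}(E^{(\alpha,\beta)},\Q\cF)$. It extends $\theta$.

Fix $x\in A$ and put $C\coloneqq C_x+C_{x^\gamma}$. As an operator on $\Z\cF$, it commutes with $S\langle\gamma\rangle$ and with $\cH$, so it lies in $Z(\cH)$. We have $\omega^{(\alpha,\beta)}(C)=2\omega_{\tilde\theta}(x)$. The bipartitions $(\alpha,\beta)$ and $\lambda_k\coloneqq((m-k),(k))$ have the same residues. By \eqref{eq:LM}, and since $\ell$ is odd, it suffices to prove that
\begin{equation}\label{eq:goal}
\omega^{\lambda_k}(C)\equiv2|x^S|\bmod\ell.
\end{equation}

\subsubsection*{Case I: $-\tau$ is a power of $\xi$ modulo $\ell$}
If $\xi\equiv1$, all residues agree. Otherwise the residues of any $k$ consecutive boxes in a row, in either component, are equally distributed over the coset $\tau\langle\xi\rangle=-\langle\xi\rangle$ in $\F_\ell^\times$. So $\lambda_k$ and $((m),\emptyset)$ have the same residues, and \eqref{eq:goal} follows from \eqref{eq:LM}.

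\subsubsection*{Case II: $-\tau$ is not a power of $\xi$ modulo $\ell$}
For $k>0$ these two bipartitions now lie in different blocks of the Hecke algebra. We use a fixed point argument on $\cL$ instead.

Put $\partial(L,L')\coloneqq m-\dim(L\cap L')$, and let $\mathsf R_j$ be the adjacency matrix of the relation $\partial=j$ on $\cL$. These matrices form a basis of $\End_{S\langle\gamma\rangle}(\Z\cL)$. They have $m+1$ common eigenspaces, and the $k$th one lies in the $\lambda_k$-isotypic component of $\Q\cF\supseteq\Q\cL$, see \cite{Sta}. Write $[j]\coloneqq(\xi^j-1)/(\xi-1)$. By \cite[Theorem 9.4.3]{BCN}, the eigenvalue of $\mathsf R_1$ on this space is $\tau[m-k]-[k]$, and
\[
\mathsf R_1\mathsf R_j=[j+1]\mathsf R_{j+1}+(\tau-1)[j]\mathsf R_j+\tau\xi^{j-1}[m-j+1]\mathsf R_{j-1}.
\]
Let $F(z)=\sum_jF_jz^j$ be the eigenvalue of $\mathsf R(z)\coloneqq\sum_j\mathsf R_jz^j$ on the $k$th eigenspace. Then $F(0)=1$, and the recursion becomes
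\[
(1-z)(1+\tau z)F(\xi z)=(1-\xi^kz)(1+\tau\xi^{m-k}z)F(z).
\]
This determines $F$, and gives the known formula
\begin{equation}\label{eq:eigen}
F(z)=\prod_{i=0}^{k-1}(1-\xi^iz)\prod_{i=0}^{m-k-1}(1+\tau\xi^iz).
\end{equation}

Let $f\coloneqq\ord_\ell(\xi)$ and $r\coloneqq k/f$. Then \fbox{$r$ is even}. Choose an orthogonal decomposition
\[
\cV=(W_1\oplus W_1')\perp\dots\perp(W_r\oplus W_r')\perp\cV_0,
\]
with $W_i$ and $W_i'$ totally singular of dimension $f$ and dual to each other. The space $\cV_0$ has the same type as $\cV$ and Witt index $m-k$. Let $\zeta$ be a primitive $\ell$th root of unity, and let $\phi$ and $\phi'$ be the minimal polynomials of $\zeta$ and $\zeta^{-\tau}$ over $\F_\xi$. By the assumption of Case~II, $\phi\neq\phi'$. Let $y_i$ be an isometry of order $\ell$ which stabilizes $W_i$ and $W_i'$, has characteristic polynomial $\phi$ on $W_i$, and is trivial on the other summands. Its characteristic polynomial on $W_i'$ is then $\phi'$.

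In the unitary case we have $\ell\nmid Q+1$, since otherwise $-\tau\equiv1$. So in all cases $\ell$ is prime to the order of the group of scalar isometries and to the order of the abelianized isometry group. Hence $P\coloneqq\langle y_1,\dots,y_r\rangle$ embeds in $S$, and a semilinear similarity which centralizes $P$ modulo scalars centralizes $P$.

The $W_i$ and $W_i'$ are pairwise non-isomorphic non-trivial irreducible $P$-modules. Therefore a member $L$ of the fixed point set $\cL^P$ is a direct sum of one of $W_i,W_i'$ for each $i$ and of a maximal totally singular subspace of $\cV_0$. Define
\[
\varphi(L)\coloneqq(-1)^{|\{i\,\mid\,W_i\subseteq L\}|}\qquad(L\in\cL^P).
\]
For a matrix $\mathsf B$ indexed by $\cL$, let $\mathsf B^P$ be its submatrix indexed by $\cL^P$. The matrix $\mathsf R(z)^P$ is the tensor product of $r$ copies of $\left(\begin{smallmatrix}1&z^f\\z^f&1\end{smallmatrix}\right)$ and of the matrix $\mathsf R(z)$ for $\cV_0$. The row sums of the latter are given by \eqref{eq:eigen} for its zeroth eigenspace. Thus
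\begin{equation}\label{eq:fixed}
\mathsf R(z)^P\varphi=(1-z^f)^r\prod_{i=0}^{m-k-1}(1+\tau\xi^iz)\,\varphi\equiv F(z)\varphi\bmod\ell.
\end{equation}
On $\Z\cL$ we have $C=\sum_je_j\mathsf R_j$ with $e_j\in\Z$, and $\omega^{\lambda_k}(C)=\sum_je_jF_j$. Comparing coefficients in \eqref{eq:fixed}, we find that
\[
C^P\varphi\equiv\omega^{\lambda_k}(C)\,\varphi\bmod\ell.
\]

We compute $C^P\varphi$ in a second way. For $L,L'\in\cL^P$, the group $P$ permutes by conjugation those summands of $C_x$ and of $C_{x^\gamma}$ which map $L$ to $L'$. So modulo $\ell$ only the summands centralizing $P$ contribute to $C^P$. Their number is congruent to $2|x^S|$. Consider such a summand, semilinear with respect to a field automorphism $\varsigma$. It maps $W_i=\ker\phi(y_i)$ onto $\ker\phi^\varsigma(y_i)$. Hence it either stabilizes all $W_i$ and $W_i'$, or it interchanges $W_i$ and $W_i'$ for all $i$. Since $r$ is even, it fixes $\varphi$ in both cases. Therefore $C^P\varphi\equiv2|x^S|\varphi\bmod\ell$.

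As $\varphi$ takes the values $\pm1$, this proves \eqref{eq:goal}. Together with Lemma~\ref{lem:easy}, it completes the proof of Proposition~\ref{prop:extend}.\qed

\section*{Conclusion and open questions}

We can now prove the main results. By Stewart's theorem \cite[Theorem 1]{Ste}, there is an effectively computable constant $C_{p,q}>0$ such that
\begin{equation}\label{eq:stewart}\tag{S}
\Delta(n)>\frac{\log\log n}{\log\log\log n+C_{p,q}}-1\qquad\text{for all }n>25.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $S$ be the given composition factor. Taking $n_0$ large, we may assume that $n\geq7$ and that $pq$ divides $|S|$. At most two irreducible characters of $\sym n$ have the same restriction to $\alt n$, and for classical groups we discarded only the Steinberg character. So, by Proposition~\ref{prop:congruence}, $S$ has at least
\[
2^{(\kappa-1)/(8M^2)-2}-1
\]
admissible characters. By Lemma~\ref{lem:cuts}(ii) and \eqref{eq:stewart}, this is at least $2^{c\Delta(n)}$ with $c\coloneqq1/(200M^2)$, once $n$ is large in terms of $\pi$. Proposition~\ref{prop:extend} and Lemma~\ref{lem:wreath} now give the result.
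\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:B}]
The first bound follows from Theorem~\ref{thm:A} and \eqref{eq:stewart}. By the law of large numbers, $\Delta(n)\geq\frac13\log_pn$ on a set of density one, which gives the second bound. For the last statement it remains to consider groups of bounded degree or rank. There are finitely many alternating groups of bounded degree. For a group $S$ of Lie type, $\Omega(S)$ consists of unipotent characters by Section~\ref{sec:small}, and their number is bounded in terms of the rank.
\end{proof}

Theorem~\ref{thm:A} allows any number of primes in the block condition, but only two in the degree condition. We do not know what happens for three fixed primes and large $n$. If $n$ is a power of the third prime, an analogue for $\sym n$ would require many binomial coefficients $\binom{n-1}{k}$ to be prime to $pq$, and our method does not provide them. We also leave open the true order of $|\Omega(\sym n)|$ for typical $n$. Is it bounded above by a power of $n$ on a set of density one?

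\end{document}
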